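\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\TV}{\hbox{Tot.Var.}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sa}{\xrightarrow{S_1}}
\newcommand{\Sb}{\xrightarrow{S_2}}
\newcommand{\Ra}{\xrightarrow{R_1}}
\newcommand{\Rb}{\xrightarrow{R_2}}
\newcommand{\gives}{\quad\Longrightarrow\quad}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\medskip\noindent STEP #1.\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}
\title{\bf A Short Proof of BV Blow Up for Approximate
Solutions to the p-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Chen and Zhang showed that a front tracking approximation to the
p-system, with exact wave strengths and inexact speeds, can lose its BV
bound in finite time while the density stays away from zero. We give a
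short proof of this result. It rests on a group of four waves that turns
into its own mirror image and sheds some extra fronts. No asymptotic
expansions are needed. The initial data have four jumps, all interactions
are pairwise and are solved exactly, and every adiabatic exponent
$\gamma>1$ is covered.
\end{abstract}

\section{Introduction}

In Lagrangian coordinates, the isentropic flow of a gas is governed by
the p-system
\begin{equation}\label{ps}
v_t-u_x=0,\qquad u_t+p(v)_x=0,
\end{equation}
for the velocity $u$ and the specific volume $v=1/\rho$. Glimm's
interaction estimates \cite{G} bound the total variation of solutions
with small data. Estimates of the same kind apply to large data for the
isothermal law $p=1/v$ \cite{N}, and more generally under Bakhvalov's
condition \cite{Ba}. For $p=v^{-\gamma}$ with $\gamma>1$ they degenerate
near vacuum \cite{LS}, and no nontrivial function of the state has a
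variation that is nonincreasing across all interactions \cite{CJ}.

Interaction estimates use the strengths of waves and ignore their
speeds. To test their reach, Bressan, Chen and Zhang \cite{BCZ}
considered the following problem.
\begin{itemize}
\item[{\bf (Q)}] {\it If all interactions are solved exactly, but fronts
may travel at incorrect speeds, can the total variation grow without
bound?}
\end{itemize}
Their main result, for $p=\rho^3/3$, is that it can, in finite time and
with uniformly positive density. The speeds in their construction are
bounded, negative for 1-fronts and positive for 2-fronts. Unbounded
growth as $t\to\infty$ was then obtained in \cite{BCZZ} for every
pressure law that violates Bakhvalov's condition. In \cite{BCZ2}, finite
time blow up was obtained for piecewise smooth approximations whose
rarefactions also decay at the natural rate.

The purpose of this paper is to give a short proof of the main result of
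\cite{BCZ}. We assume that $p\in C^2(]0,\infty[)$ satisfies
\begin{equation}\label{hyp}
p'<0<p'',\qquad \int_1^\infty\sqrt{-p'(v)}\,dv<\infty .
\end{equation}
This includes $p=K\rho^\gamma$ for all $K>0$ and $\gamma>1$. Fix speeds
$0<c_1<c_2$, as close to each other as one likes. A {\it front tracking
approximation} on $[0,T[$ is a piecewise constant function $(v,u)$ whose
jumps lie on straight segments, called fronts, with the following
properties.
\begin{itemize}
\item[(i)] For every $T'<T$, only finitely many fronts appear before time
$T'$.
\item[(ii)] Fronts begin at the initial jumps and at interaction points,
and continue until they meet another front. The fronts leaving such a
point are the waves in the exact solution of its Riemann problem, a
rarefaction being represented by one or more jumps along its wave curve.
\item[(iii)] The 1-fronts have speeds in $[-c_2,-c_1]$, and the 2-fronts
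have speeds in $[c_1,c_2]$.
\end{itemize}

\head{Theorem.} {\it Assume \eqref{hyp}. There is a front tracking
approximation to \eqref{ps} on $[0,1[$, with four initial jumps and only
pairwise interactions, such that $u$, $\rho$ and $1/\rho$ are uniformly
bounded and
\[
\lim_{t\to1-}\TV\{\rho(t,\cdot)\}=+\infty .
\]}

The proof in \cite{BCZ} starts from a periodic pattern between two large
shocks. Fourth order expansions show that a small wave gains slightly
more by crossing shocks than it loses in reflections. Infinitely many
compression--rarefaction pairs are then inserted and kept small by partial
cancellations. A further construction moves one large shock toward the
other, so that the process takes finite time. The examples in
\cite{BCZZ,BCZ2} also modify a periodic pattern.

Here a single cycle of interactions replaces all of these stages. Three
shocks and a rarefaction of one family are converted into three shocks
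and a rarefaction of the other family. The cycle also releases a fixed
amount of variation, which never interacts again. Since the four new
waves all travel in the same direction, they can be focused into an
arbitrarily small region before the cycle is repeated.

Three ideas are taken from \cite{BCZ}: a shock running into thin gas
magnifies the waves it meets; merging and canceling waves of one family
produces waves of the other; and a large shock must be destroyed and
rebuilt if the pattern is to shrink. The new ingredient is the
self-reproducing group of waves. As in \cite{BCZ}, nothing is claimed
about exact solutions.

Section 2 collects the facts on wave curves that we need. The cycle is
constructed in Section 3 and placed in the $t$-$x$ plane in Section 4.
The last section comments on the scope of the result.

\section{Wave interactions for the p-system}

We describe a state by $U=(u,h)$, where
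\[
h=\int_v^\infty\sqrt{-p'(s)}\,ds
\]
will be called its {\it height} and denoted by $h_U$ or $h(U)$. The height
increases with the density, and $h\to0$ corresponds to vacuum. For
$p=\rho^3/3$ one simply has $h=\rho$. The substitution
$(u,p)\mapsto(\kappa u,\kappa^2p)$ preserves wave curves and multiplies
$h$ by $\kappa$, so we may assume that the range of $h$ contains $]0,4]$.
The Riemann invariants are
\[
w_1=h-u,\qquad w_2=h+u .
\]

The wave curves are as follows \cite[Chapter 17]{Sm}. A 1-wave is a shock
if $h$ increases from left to right, and a rarefaction if it decreases.
For a 2-wave the opposite holds. Across a wave joining the heights $a<b$,
the velocity increases by $b-a$ for a rarefaction, while for a shock it
decreases by
\begin{equation}\label{phi}
\phi(a,b)=\sqrt{|\Delta p|\,|\Delta v|}
=\left(\int_a^b\lambda\,dh\cdot\int_a^b\frac{dh}{\lambda}\right)^{1/2}.
\end{equation}
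Here $\lambda=\sqrt{-p'(v)}$ is a continuous, strictly increasing function
of $h$. Define the continuous function
\[
d(a,b)=\phi(a,b)-(b-a)\quad\hbox{if }a<b,\qquad\quad
d(a,b)=0\quad\hbox{if }a\ge b .
\]
A left state $U$ and a right state $V$ are then joined by a single wave
exactly when
\begin{equation}\label{wave}
\begin{aligned}
w_2(V)&=w_2(U)-d(h_U,h_V)&&\hbox{(1-wave)},\\
w_1(U)&=w_1(V)-d(h_V,h_U)&&\hbox{(2-wave)}.
\end{aligned}
\end{equation}
We write $U\xrightarrow{S_i}V$ for an $i$-shock and $U\xrightarrow{R_i}V$
for an $i$-rarefaction. The reflection $(x,u)\mapsto(-x,-u)$ exchanges the
two families, as well as $w_1$ and $w_2$.

\head{Lemma 1.} {\it The function $d$ has the following properties.
\begin{itemize}
\item[(i)] If $a<b<c$, then $d(a,b)>0$ and $d(a,c)>d(a,b)+d(b,c)$. Hence,
for $a\le b$, the function $d(a,b)$ is strictly decreasing in $a$ and
strictly increasing in $b$.
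\item[(ii)] For fixed $b$, one has $d(a,b)\to\infty$ as $a\to0$.
\item[(iii)] If $0<a<b$, there are partitions $a=s_0<\dots<s_n=b$ for which
$\sum_j d(s_{j-1},s_j)$ is arbitrarily small.
\end{itemize}}

\noindent{\bf Proof.} Positivity is the Cauchy--Schwarz inequality in
\eqref{phi}. Let $I_1,I_2$ be the integrals of $\lambda$ over $[a,b]$ and
$[b,c]$, and let $J_1,J_2$ be those of $1/\lambda$. Then
$I_1/J_1<\lambda(b)^2<I_2/J_2$, so the same inequality gives
$\sqrt{(I_1+I_2)(J_1+J_2)}>\sqrt{I_1J_1}+\sqrt{I_2J_2}$. This proves (i).
As $a\to0$, the jump $|\Delta p|$ increases and $|\Delta v|\to\infty$,
which proves (ii). Finally, (iii) follows from the bound
$d(s,s')\le(s'-s)\big(\sqrt{\lambda(s')/\lambda(s)}-1\big)$ for $s<s'$ and
the uniform continuity of $\ln\lambda$ on $[a,b]$.\done

\medskip
For a Riemann problem with left state $U$ and right state $V$, set
\[
E(U,V)=w_2(U)+w_1(V).
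\]
By \eqref{wave}, the height $m$ of the middle state is determined by
\begin{equation}\label{rp}
2m+d(h_U,m)+d(h_V,m)=E(U,V).
\end{equation}
The left hand side is continuous and strictly increasing in $m$. We shall
need two cases.

\head{Lemma 2.} {\it
\begin{itemize}
\item[(i)] If two shocks of the same family, joining the heights $a<b<c$,
merge, then $b<m<c$. The outgoing waves are a shock of that family and a
rarefaction of the other.
\item[(ii)] Let $a<b$. Suppose that one of $U,V$ has height $h_-\le a$, the
other has height $\ge b$, and $2h_-<E(U,V)\le d(a,b)$. Then $h_-<m<b$. The
outgoing wave next to the lower state is a shock, and the other one is a
rarefaction.
\end{itemize}}

\noindent{\bf Proof.} In case (i), \eqref{wave} gives
$E=2c+d(a,b)+d(b,c)$. The left hand side of \eqref{rp} equals
$2b+d(a,b)<E$ at $m=b$, and $2c+d(a,c)>E$ at $m=c$. In case (ii) it equals
$2h_-<E$ at $m=h_-$, and $2b+d(h_-,b)>E$ at $m=b$.\done

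\section{A self-reproducing pattern with positive density}

We first fix some constants. By Lemma 2(i), when two shocks joining the
heights $2,3,4$ merge, the middle state has height $4-\delta$ with
$0<\delta<1$. Set
\[
e=d(2,3)+d(3,4),\qquad\quad
\Phi(y)=8+2e+d(\delta+y,\,4)\quad\hbox{for }0\le y\le1 .
\]
The function $\Phi$ is strictly decreasing and larger than $8+2e$. Using
Lemma 1(ii) three times, choose $1=a_3>a_2>a_1>a_0>0$ such that
\begin{equation}\label{ai}
d(a_i,a_{i+1})\ge\Phi(0),\qquad i=0,1,2 .
\end{equation}

A {\it 2-train} is a sequence of four waves
\[
L\Sb A\Rb B\Sb C\Sb D,\qquad h_L<1,\quad(h_B,h_C,h_D)=(4,3,2),
\]
whose {\it size} $\sigma=E(L,D)$ satisfies $\Phi(a_0)<\sigma<\Phi(0)$. A
{\it 1-train} is the mirror image of a 2-train, and has the same size.

By \eqref{wave}, a state $A$ with $w_1(A)=w_1(B)$ satisfies $L\Sb A$ if and
only if
\begin{equation}\label{A}
d(h_A,h_L)=E(L,B)-2h_L>0 .
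\end{equation}
Whenever $E(L,B)>2h_L$, Lemma 1 shows that there is exactly one such $A$.
In particular, 2-trains exist. Take any two shocks $B\Sb C\Sb D$ with
heights $4,3,2$, let $h_L=1/2$, and adjust the velocity of $L$ to obtain an
admissible size. Then $E(L,B)=\sigma-e>8$, so \eqref{A} provides $A$.

\head{Lemma 3.} {\it After a suitable subdivision of its rarefaction, a
2-train of size $\sigma$ can be transformed by finitely many pairwise
interactions into
\begin{equation}\label{out}
L\Sa\cdots\Sa
\underbrace{D'\Sa C'\Sa B'\Ra A'\Sa L'}_{\hbox{\scriptsize a 1-train of size
$\sigma'<\sigma$}}\Rb N\Rb D .
\end{equation}
All states that occur have height between
$\min\{h_A,\Phi^{-1}(\sigma)\}$ and $4$.}

\head{Proof.} The interactions are labeled $P_1,\dots,P_k,Q_1,\dots,Q_6$,
as in Fig.~\ref{fig}.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=1.25cm,y=0.85cm,font=\small]
\coordinate (P1) at (-3.2,-3.2);
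\coordinate (P2) at (-2.5,-2.5);
\coordinate (P3) at (-1.8,-1.8);
\coordinate (Q1) at (1.4,-1.4);
\coordinate (Q2) at (0.8,-0.8);
\coordinate (Q3) at (0,0);
\coordinate (Q4) at (1.2,1.2);
\coordinate (Q5) at (2.1,2.1);
\coordinate (Q6) at (0.75,3.45);
\draw[line width=1.5pt] (-4.22,-4.4)--(P1)--(Q4)--(Q6)--(0.07,4.3);
\draw (-0.25,-4.4)--(Q1) (0.65,-4.4)--(Q1)--(Q5)--(Q6);
\draw (P1)--(-5,-1.4) (P2)--(-5,2.5) (P3)--(-4.97,4.3);
\draw[dashed] (-3.56,-4.4)--(P1) (-3.13,-4.4)--(P2) (-2.74,-4.4)--(P3);
\draw[dashed] (-1,-4.4)--(Q2)--(Q4)--(3.6,3.6) (Q1)--(Q3) (Q6)--(1.6,4.3);
\draw[dashed] (Q3)--(-2.37,4.3) (Q3)--(-1.8,4.3) (Q3)--(-1.55,4.3)
 (Q3)--(-1.29,4.3);
\foreach \p in {P1,P2,P3,Q1,Q2,Q3,Q4,Q5,Q6} \fill (\p) circle (2pt);
\node[left=3pt] at (P1) {$\scriptstyle P_1$};
\node[left=3pt] at (P2) {$\scriptstyle P_2$};
\node[left=3pt] at (P3) {$\scriptstyle P_3$};
\node[right=2pt] at (Q1) {$\scriptstyle Q_1$};
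\node[left=3pt] at (Q2) {$\scriptstyle Q_2$};
\node[left=3pt] at (Q3) {$\scriptstyle Q_3$};
\node[left=3pt] at (Q4) {$\scriptstyle Q_4$};
\node[right=3pt] at (Q5) {$\scriptstyle Q_5$};
\node[left=3pt] at (Q6) {$\scriptstyle Q_6$};
\node at (-4.6,-3.2) {$L$};   \node at (-3.77,-4.2) {$A$};
\node at (-0.9,-2.2) {$A_3$}; \node at (-0.47,-4.1) {$B$};
\node at (0.32,-4.1) {$C$};   \node at (2.8,-1) {$D$};
\node at (-3.9,-1.2) {$D'$};  \node at (-3.5,0.5) {$C'$};
\node at (-1.6,0.5) {$B'$};   \node at (0.2,2.2) {$A'$};
\node at (0.8,4.1) {$L'$};    \node at (0.62,0.05) {$X$};
\node at (1.36,0.2) {$M$};    \node at (1.38,2.2) {$Y$};
\node at (2.1,3.3) {$N$};
\draw[->] (2.7,-4.2)--(3.4,-4.2) node[right] {$x$};
\draw[->] (2.7,-4.2)--(2.7,-3.2) node[above] {$t$};
\end{tikzpicture}
\caption{\small One cycle, drawn for $k=3$. Solid lines are shocks and
dashed lines are rarefaction fronts. A 2-train enters from below, and a
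1-train leaves between the states $D'$ and $L'$.}
\label{fig}
\end{figure}

\step{1} {\it The rear shock emits a sequence of 1-shocks.} Choose
\[
L=L_0\Sa L_1\Sa\cdots\Sa L_k
\]
so that the last three states $D'=L_{k-2}$, $C'=L_{k-1}$, $B'=L_k$ have
heights $2,3,4$. By \eqref{wave} and Lemma 1(iii), if the shocks between
$L$ and $D'$ are small enough, the number $\sigma'=E(D',D)$ satisfies
\[
\Phi(a_0)<\sigma'<\sigma .
\]
The quantities $E(L_j,B)-2h(L_j)$ decrease strictly with $j$. Since
$w_2(B')=w_2(D')-e$ and $w_1(B)=w_1(D)-e$, the last of them equals
$\sigma'-2e-8>0$. Hence \eqref{A} defines states $A_j$ with
$w_1(A_j)=w_1(B)$ and $L_j\Sb A_j$, where $A_0=A$. By the monotonicity of
$d$, their heights increase strictly with $j$. For $j=k$ equation
\eqref{A} reads $d(h(A_k),4)=\sigma'-2e-8$, that is,
\begin{equation}\label{Ak}
h(A_k)=\delta+\Phi^{-1}(\sigma')<2 .
\end{equation}
We can therefore subdivide the rarefaction $A\Rb B$ at $A_1,\dots,A_k$. The
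rear shock overtakes the first $k$ pieces, one at a time:
\begin{equation}\tag{$P_j$}
L_{j-1}\Sb A_{j-1}\Rb A_j\gives L_{j-1}\Sa L_j\Sb A_j .
\end{equation}
To the right of $B'$ there remain the waves $B'\Sb A_k\Rb B\Sb C\Sb D$.

\step{2} {\it The density ahead of the rear shock is lowered.} The two
leading shocks merge, and the reflected rarefaction crosses $A_k\Rb B$:
\begin{align}
B\Sb C\Sb D&\gives B\Ra M\Sb D,\tag{$Q_1$}\\
A_k\Rb B\Ra M&\gives A_k\Ra X\Rb M.\tag{$Q_2$}
\end{align}
Here $h_M=4-\delta$ by the definition of $\delta$. Rarefaction curves of
the same family are parallel lines in the $u$-$h$ plane, so $X=A_k+M-B$.
By \eqref{Ak},
\[
h_X=\Phi^{-1}(\sigma')\in\;]0,a_0[\,.
\]

\step{3} {\it The rear shock emits a rarefaction and turns around.} We
claim that the next four interactions are
\begin{align}
B'\Sb A_k\Ra X&\gives B'\Ra A'\Sb X,&&h_X<h_{A'}<a_1,\tag{$Q_3$}\\
A'\Sb X\Rb M&\gives A'\Sa Y\Rb M,&&h_{A'}<h_Y<a_2,\tag{$Q_4$}\\
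Y\Rb M\Sb D&\gives Y\Sa N\Rb D,&&h_Y<h_N<a_3,\tag{$Q_5$}\\
A'\Sa Y\Sa N&\gives A'\Sa L'\Rb N,&&h_Y<h_{L'}<h_N.\tag{$Q_6$}
\end{align}
The first three follow in turn from Lemma 2(ii), with
$(a,b)=(a_i,a_{i+1})$ for $i=0,1,2$. By \eqref{ai}, we only need to check
that $2h_-<E\le\Phi(0)$ in each case.
\begin{itemize}
\item In $(Q_3)$ we have $w_1(X)=w_1(M)=w_1(B)-2\delta$. Hence
$E(B',X)=\sigma'-2e-2\delta$, which lies between $6$ and $\Phi(0)$.
\item In $(Q_4)$ the value of $E$ is the same, because $w_2(A')=w_2(B')$.
\item In $(Q_5)$ we have $w_1(Y)=w_1(M)<w_1(D)$ and $w_2(Y)<w_2(D')$.
Hence $2h_Y<E(Y,D)<\sigma'$.
\end{itemize}
The last interaction is an instance of Lemma 2(i).

We have now reached the configuration \eqref{out}. Since $h_{L'}<1$ and
$w_1(L')=w_1(D)$, the waves from $D'$ to $L'$ form a 1-train of size
$E(D',L')=\sigma'$. No height exceeds $4$. The heights in Step 1 are at
least $h_A$, and those created in Steps 2 and 3 are at least
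$h_X>\Phi^{-1}(\sigma)$.\done

\section{Blow up in finite time}

We now prove the Theorem.

\step{1} {\it The states.} Start with any 2-train, and apply Lemma 3 and
its mirror image alternately. This defines an infinite sequence of cycles,
numbered $n=1,2,\dots$ The rarefaction of each train is subdivided, at the
moment it is created, in the way required by the next cycle. The waves in
\eqref{out} that do not belong to the new train will be called {\it
discarded}. They take no part in later interactions.

The sizes of the trains decrease, so $\Phi^{-1}(\sigma)$ increases. By
Lemma 3, the quantity $\min\{h_A,\Phi^{-1}(\sigma)\}$ therefore never
decreases from one train to the next. If $h_0>0$ is its initial value, all
heights lie in $[h_0,4]$. This bounds $\rho$ and $1/\rho$. By \eqref{wave},
no interaction increases the maximum of $w_1$ or of $w_2$. Since
$|u|<\max\{w_1,w_2\}$, the velocity is bounded as well.

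Each cycle discards a sequence of shocks across which $h$ varies between a
value below $1$ and the value $2$. Writing $\rho_1<\rho_2$ for the
densities at heights $1$ and $2$, at all times after the $n$-th cycle we
have
\begin{equation}\label{tv}
\TV\{\rho\}\ge n\,(\rho_2-\rho_1).
\end{equation}
It remains to draw the fronts so that these interactions, and no others,
occur before $t=1$.

\step{2} {\it The shape of one cycle.} Consider a cycle that starts from a
2-train (Fig.~\ref{fig}). Through a point $Q_3$ draw lines $\ell$ and
$\ell'$ with speeds $c_2$ and $-c_2$. Choose $P_1,\dots,P_k\in\ell$ and
$Q_1,Q_2\in\ell'$ so that time increases along the sequence
$P_1,\dots,P_k,Q_1,Q_2,Q_3$. The rays of speed $c_1$ from $Q_2$ and $Q_1$
meet $\ell$ at later points $Q_4$ and $Q_5$, in this order. The ray of
speed $-c_1$ from $Q_4$ meets the ray of speed $-c_2$ from $Q_5$ at a point
$Q_6$.

Let each interaction take place at the point that bears its name. Every
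front that both begins and ends in the cycle then has an admissible speed,
and these fronts meet only at their prescribed endpoints. The incoming
train ends at $P_1,\dots,P_k,Q_2,Q_1$. The outgoing train begins at
$P_{k-1},P_k,Q_3,Q_6$. We give speed $-c_2$ to the discarded 1-fronts and
speed $c_2$ to the discarded 2-fronts. For a cycle that starts from a
1-train we use the reflected picture.

\step{3} {\it Joining the cycles.} Let $\bar c=(c_1+c_2)/2$, and consider
the zigzag with vertices
\[
Z_0=(0,0),\qquad Z_n=Z_{n-1}+2^{-n}\big(1,\,(-1)^{n-1}\bar c\,\big)
\]
in the $t$-$x$ plane. Place the four initial jumps, in order, within
distance $\ve$ of $Z_0$ on the line $t=0$. Shrink and translate the picture
of the $n$-th cycle so that its interaction points lie within distance
$2^{-n}\ve$ of $Z_n$. Draw each front of each train as the segment joining
its two prescribed endpoints. If $\ve$ is small enough, independently of
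$n$, the cycles occupy disjoint time intervals that accumulate only at
$t=1$. Moreover, the speeds of these segments have the correct sign, and
absolute value strictly between $c_1$ and $c_2$.

We check that no other interactions occur. By symmetry it suffices to look
at a cycle as in Fig.~\ref{fig}.
\begin{itemize}
\item The incoming fronts have speeds in $]-c_2,c_2[$ and end on the sides
of the wedge below $Q_3$ bounded by $\ell$ and $\ell'$. Until then they lie
in its interior, which no other front of the cycle enters. In particular,
those that have not yet ended pass to the right of each $P_j$ and to the
left of $Q_1$.
\item The fronts of the outgoing train that begin at $P_{k-1},P_k,Q_3$ move
to the left faster than the front $Q_4Q_6$. They stay to the left of $\ell$
and of $Q_4Q_6$. Thus each wave of the new train begins to the right of the
earlier ones.
\item By these two remarks, adjacent fronts of a train are correctly
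ordered at the beginning and at the end of their common lifetime. They are
straight and share at most one endpoint, so they do not meet in between.
\item The discarded fronts move outward at the maximal speed $c_2$, so no
front reaches them.
\end{itemize}
We have thus obtained a front tracking approximation on $[0,1[$. By
\eqref{tv}, its total variation tends to infinity as $t\to1-$.\done

\section{Concluding remarks}

\noindent{\bf Remark 1.} If the factors $2^{-n}$ in Step 3 of Section 4 are
omitted, the approximation is defined for all $t\ge0$ and its total
variation tends to infinity as $t\to\infty$. This recovers the conclusion
of Example 3 in \cite{BCZ}.

\head{Remark 2.} The integral condition in \eqref{hyp} places the vacuum at
a finite distance in the Riemann invariants. This is what allows a
rarefaction of fixed strength to produce the very thin state $X$ in
$(Q_2)$. The condition cannot simply be dropped: for $p=1/v$ the variation
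of $\ln\rho$ does not increase across interactions \cite{N,CJ}. It does not,
however, cover all the pressure laws treated in \cite{BCZZ}.

\head{Remark 3.} As in \cite{BCZ}, the errors in the speeds and the
strengths of the rarefaction fronts are fixed. They are not parameters
that tend to zero for given data. In particular, the rarefactions in our
pattern do not spread as they would in an exact solution, and we do not
claim the additional decay property obtained in \cite{BCZ2}.

\end{document}
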